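\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\twoone}{II$_1$ }
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\act}{\curvearrowright}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
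\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tensor Decompositions of Generalized Wreath Products]{Tensor Decompositions of Generalized Wreath Product \twoone Factors with Arbitrary Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tensor decompositions of full generalized wreath product factors $B^I\rtimes\Gamma$ coming from nonamenable actions. For transitive actions we give a necessary and sufficient condition for primeness. It involves only the inclusion $L(\mathrm{Stab}(i))\subset L\Gamma$, and not the base $B$. We obtain new prime factors, including examples with finite dimensional base and nonamenable stabilizers. We also construct a nonamenable tensor factor that embeds into the algebra of every stabilizer, answering the first part of a question of Patchell.
\end{abstract}

{\small\textbf{\textit{Keywords---}} II$_1$ Factors, Primeness, Generalized Bernoulli Actions, Deformation/Rigidity, Proper Proximality}

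\section{Introduction}

A \twoone factor is \emph{prime} if it is not a tensor product of two \twoone factors. The first examples came from free and hyperbolic groups, in work of Popa \cite{Po83}, Ge \cite{Ge98} and Ozawa \cite{Oz04}. The Bernoulli crossed product $B^\Gamma\rtimes\Gamma$ of a nonamenable group was shown to be prime by Popa for amenable $B$ \cite{Po08}, and by Isono and Marrakchi for all $B\ne\bC$ \cite{IM22}.

Patchell \cite{Pa} considered $M=B^I\rtimes\Gamma$ for an action of a countable group $\Gamma$ on a countable set $I$. For finite $F\subset I$, let $\Gamma_F=\mathrm{Stab}(F)$ be the pointwise stabilizer; we allow $F=\emptyset$. His main theorem states that $M$ is prime if the action is faithful, transitive and nonamenable, $\Gamma$ is not inner amenable, \emph{some $\Gamma_F$ is amenable, and $B$ is a \twoone factor}. He allows general $B$ when every point stabilizer is amenable. Nonamenability of the action is needed: without it, a \twoone base gives a McDuff factor \cite{KP25}.

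In this paper we work without the two emphasized hypotheses. Let $(B,\tau)\neq\bC$ be tracial with separable predual. We call $(\Gamma\act I,B)$ \emph{admissible} if $I$ has no invariant mean and we are in one of the two settings of \cite{Pa}: either the action is \emph{free}, meaning that each $g\ne e$ moves infinitely many points, or it is faithful and $B$ is diffuse. Then $M$ is a \twoone factor. Its fullness is equivalent to the VV property of the action, which holds if $\Gamma$ is not inner amenable or if some $\Gamma_F$ is trivial (\cite[Lemma 2.7]{VV15}, \cite[Section 2.3]{Pa}). We put $\bB=\cB(\ell^2)$ and $D^\infty=D\ovt\bB$.

\begin{thm}\label{thm-criterion}
Let $(\Gamma\act I,B)$ be admissible and transitive, let $i\in I$, and suppose $M=B^I\rtimes\Gamma$ is full. Then $M$ is prime if and only if $(L\Gamma)^\infty$ has no \twoone tensor factor contained in $(L\Gamma_i)^\infty$. In particular, primeness does not depend on $B$.
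\end{thm}

Our concrete primeness results do not need transitivity. Call the action \emph{decomposable} if $I$ is the disjoint union of nonempty invariant sets $I_1,I_2$ such that $\Gamma=\Gamma_{F_1}\Gamma_{F_2}$ for all finite $F_k\subset I_k$. This says that the closure of $\Gamma$ in $\mathrm{Sym}(I)$ is the product of its closures in $\mathrm{Sym}(I_1)$ and $\mathrm{Sym}(I_2)$. Transitive actions are indecomposable.

\begin{thm}\label{thm-prime}
Let $(\Gamma\act I,B)$ be admissible and indecomposable, and suppose $M=B^I\rtimes\Gamma$ is full. Then $M$ is prime in each of the following cases.
\begin{enumerate}
\item[(a)] Some $\Gamma_F$ is amenable.
\item[(b)] Some $\Gamma_F$ is icc, and every \twoone tensor factor of $L\Gamma_F$ is stably unitarily conjugate to $L\Sigma$ for a direct factor $\Sigma$ of $\Gamma_F$. This holds in particular if $L\Gamma_F$ is prime.
\item[(c)] Some $\Gamma_F$ is properly proximal, and some $\Gamma_{F'}$ has finite orbits on $I$.
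\end{enumerate}
\end{thm}

Case (a) contains Patchell's theorem and extends it to all admissible bases. Case (b) with $F=\emptyset$ puts no condition on the stabilizers; it applies to finite products of icc hyperbolic groups by \cite{OP04}. Case (c) settles the primeness question for \cite[Example 3.4]{Pa}, as in part (a) of the next result.

\begin{cor}\label{cor-main}
\begin{enumerate}
\item[(a)] Let $p$ be a prime, $\Gamma=SL_3(\bZ[1/p])$ and $I=\Gamma/SL_3(\bZ)$. Then $B^I\rtimes\Gamma$ is prime for every $B\neq\bC$.
\item[(b)] Let $(\Gamma\act I,B)$ be admissible with some $\Gamma_F$ trivial. Then $B^I\rtimes\Gamma$ fails to be prime if and only if $\Gamma=\Sigma_1\times\Sigma_2$ and $I=I_1\sqcup I_2$, where the $I_k$ are nonempty and invariant and $\Sigma_k$ acts trivially outside $I_k$.
\end{enumerate}
\end{cor}

These results rest on a structure theorem that sharpens \cite[Theorem 1.4]{Pa}. For $M=P\ovt Q$ and a von Neumann subalgebra $D\subset M$, write $P\sqsubset D$ if $L^2\inp MD$ is a multiple of $L^2(P)$ as a $P$-$P$-bimodule. This implies that a unitary of $M^\infty$ conjugates $P$ into $D^\infty$ (Lemma \ref{lem-stable}), and so that $P\prec_MD$ in the sense of Popa \cite{Po06}.

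\begin{thm}\label{thm-main}
Let $(\Gamma\act I,B)$ be admissible and let $B^I\rtimes\Gamma=P\ovt Q$, where $P,Q$ are \twoone factors and at least one of them is full. There is a partition $I=I_P\sqcup I_Q$ into invariant, possibly empty, sets such that for all finite $F\subset I_P$ and $F'\subset I_Q$:
\begin{enumerate}
\item[(a)] $P\sqsubset B^{I_P}\rtimes\Gamma_{F'}$ and $Q\sqsubset B^{I_Q}\rtimes\Gamma_F$;
\item[(b)] $\Gamma=\Gamma_{F'}\Gamma_F$.
\end{enumerate}
\end{thm}

We use Ioana's deformation \cite{Io07} and Popa's spectral gap principle \cite{Po08}, and we view tensor factors through bimodules as in \cite{IM22}. The weak bicentralization argument of \cite{IM22,Pa} is replaced by a lemma about commuting groups of unitaries, Lemma \ref{lem-commuting}.

Patchell asked whether a tensor factor that embeds into every $L\Gamma_F$ can be non-hyperfinite, or even full. Example \ref{eg-main} gives a nonamenable one, for a transitive nonamenable action. We do not settle whether it can be full. Thus we do not prove that the stabilizer hypothesis can simply be deleted for every non-inner amenable $\Gamma$. By Theorem \ref{thm-prime}(b), a counterexample would require such a group whose factor $L\Gamma$ has a tensor factor not coming from a direct factor of $\Gamma$. We also do not treat decompositions in which neither $P$ nor $Q$ is full.

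Section \ref{sect-prelim} contains preliminaries and Section \ref{sect-examples} the examples. Section \ref{sect-rigid} locates a tensor factor on which the deformation is uniform. Section \ref{sect-partition} proves Theorem \ref{thm-main}, and Section \ref{sect-app} derives the other results.

\section{Preliminaries}\label{sect-prelim}

Outside Section \ref{sect-examples}, we fix an admissible pair and write $A=B^I$ and $M=A\rtimes\Gamma$. We denote by $\sigma$ the action on $A$ and by $B_i$ the copy of $B$ at $i$. Left and right multiplication operators are written $\ell(x)$ and $r(x)$.

\subsection{Group actions and crossed products}

All orbits in $I$ are infinite. By Neumann's lemma, for each finite $F$ there is $g$ with $gF\cap F=\emptyset$. The action $\sigma$ is properly outer \cite[Lemmas 2.5 and 2.6]{Pa}.

For $\Lambda<\Gamma$, let $I(\Lambda)$ be the union of the finite $\Lambda$-orbits. The group $\Lambda$ permutes the summands of $L^2(A)=\bigoplus_F(L^2B\ominus\bC)^{\otimes F}$. Hence every $\Lambda$-fixed element of $A$ lies in $B^{I(\Lambda)}$.

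For a countable $\Gamma$-set $Y$, consider the semifinite algebra
\[\cL_Y=(A\ovt\ell^\infty(Y))\rtimes\Gamma\supset M.\]
By proper outerness, $M'\cap\cL_Y$ consists of the bounded families $(z_y)_{y\in Y}$ in $Z(A)$ with $\sigma_g(z_y)=z_{gy}$. So $M'\cap\cL_Y=Z(\cL_Y)$. Recall also that $\cL_{\Gamma/\Lambda}=\inp M{A\rtimes\Lambda}$.

\subsection{Tensor factors and bimodules}

We use the splitting theorem of Ge and Kadison \cite{GK96}: if $P$ is a factor and $P\subset\mathcal D\subset P\ovt\cQ$, then $\mathcal D=P\ovt(P'\cap\mathcal D)$. Following \cite{IM22}, tensor factors $P_1,P_2$ of $N$ are \emph{stably unitarily conjugate} if $P_1\ovt\bB\otimes1$ and $P_2\ovt\bB\otimes1$ are unitarily conjugate in $N\ovt\bB\ovt\bB$.

Let $M=P\ovt Q$ with $P,Q$ of type II$_1$. An $M$-$M$-bimodule is \emph{$P$-trivial} if it is generated as a $P$-module by $P$-central vectors. Equivalently, it has the form $L^2(P)\otimes H$ for a $Q$-$Q$-bimodule $H$. This property passes to subbimodules and Connes tensor products. Thus $P\sqsubset D$ means that $L^2\inp MD$ is $P$-trivial. If $P=M_k(\bC)\otimes P_0$, then $P\sqsubset D$ implies $P_0\sqsubset D$.

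A normal completely positive map $\phi\colon M\to M$ gives a bimodule $\cH_\phi$, with cyclic vector $\xi$ satisfying $\inp{x\xi y}\xi=\tau(\phi(x)y)$. We have $\cH_{E_D}=L^2\inp MD$ and $\cH_{\phi\circ\psi}\subset\cH_\psi\otimes_M\cH_\phi$. So the maps $\phi$ with $\cH_\phi$ $P$-trivial form a semigroup. It contains $x\mapsto b^*xb$ for every $b\in M$.

\begin{lem}\label{lem-stable}
Suppose $P\sqsubset D$.
\begin{enumerate}
\item[(a)] There is $u\in\cU(M^\infty)$ with $uPu^*\subset D^\infty$.
\item[(b)] There are a decomposition $P=M_k(\bC)\otimes P_0$ and a nonzero projection $f\in D$ such that $fDf$ has a tensor factor isomorphic to $P_0$.
\item[(c)] If $D$ is a factor, then some \twoone tensor factor of $D$ is also a tensor factor of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The right $D^\infty$-modules $L^2(M^\infty)$ and $L^2(D^\infty)$ are separable and faithful, with properly infinite commutants. So they are isomorphic. Transporting the left action of $P$ gives a unital normal embedding $\theta\colon P\to D^\infty$. Tensoring with $L^2(M^\infty)$ over $D^\infty$, we get an isomorphism of $P$-$M^\infty$-bimodules
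\[{}_{\theta(P)}L^2(M^\infty)\cong\ell^2\otimes L^2\inp MD\otimes\overline{\ell^2}.\]
Write $L^2\inp MD=L^2(P)\otimes H$. Since $\ell^2\otimes H\cong\ell^2\otimes L^2(Q)$ as right $Q$-modules, the right hand side is isomorphic to ${}_PL^2(M^\infty)$. A unitary commuting with the right action of $M^\infty$ lies in $M^\infty$. Hence $\theta=\Ad u|_P$ for a unitary $u$.

(b) By the splitting theorem, $D^\infty=\theta(P)\ovt\cQ$. The slice map $\tau\otimes\mathrm{id}$ preserves the trace $\Tr$ of $M^\infty$, so $\Tr$ is semifinite on $\cQ$. Take a nonzero projection $f_1\in\cQ$ of finite trace. After cutting by a central projection, we may assume $f_1\precsim1\otimes(e_{11}+\dots+e_{kk})$ in $D^\infty$ for some $k$. Write $P=M_k(\bC)\otimes P_0$, and let $f_0\in M_k(\bC)$ be a minimal projection. Then $\theta(f_0)f_1\sim f\otimes e_{11}$ for some $f\in D$, and $fDf\cong P_0\ovt f_1\cQ f_1$.

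(c) Now $\cQ$ is a factor, and we can choose projections $f_0\in P$ and $f_1\in\cQ$ with $\Tr(\theta(f_0)f_1)=1$. A partial isometry in $D^\infty$ from $\theta(f_0)f_1$ to $1\otimes e_{11}$ carries $\theta(f_0Pf_0)f_1$ onto the required subfactor.
\end{proof}

\subsection{Gaps}

Let $S$ be a finite set of unitaries acting on a von Neumann algebra $\cL$ by conjugation. We say that $\cL$ has an \emph{$(S,\ee)$-gap} if
\[\sum_{u\in S}\|\varphi\circ\Ad u-\varphi\|\ge\ee\|\varphi\|\qquad\text{for all }\varphi\in\cL_*^+.\]
Both sides are additive over central summands. So there is a largest central projection $z$ such that $\cL z$ has an $(S,\ee)$-gap.

\begin{lem}\label{lem-compare}
Let $S\subset\cU(M)$ be finite, and let $q=(q_i)\in Z(\cL_I)$ be a projection such that $\cL_Iq$ has an $(S,\ee)$-gap. Let $y\mapsto K(y)$ be an equivariant map from a countable $\Gamma$-set $Y$ to the finite subsets of $I$. Put $z_y=\bigvee_{i\in K(y)}q_i$. Then $\cL_Yz$ has an $(S,\ee)$-gap.
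\end{lem}

\begin{proof}
Let $m_y\in Z(A)$ be the inverse of $\sum_{i\in K(y)}q_i$ on its support $z_y$. The formula $\Psi(a)_y=m_y\sum_{i\in K(y)}q_ia_i$ defines an equivariant, $A$-bimodular, normal completely positive map $A\ovt\ell^\infty(I)\to A\ovt\ell^\infty(Y)$. It induces a normal, unital, $M$-bimodular completely positive map $\Psi\colon\cL_Iq\to\cL_Yz$. Apply the gap inequality to $\varphi\circ\Psi$.
\end{proof}

\subsection{The deformation}

We use the deformation of \cite{Io07} on an invariant subset $J\subset I$. Let $\tilde B=B*L\bZ$, and write the generator of $L\bZ$ as $v=e^{ih}$ with $h$ uniformly distributed on $[-\pi,\pi]$. Set
\[\tilde A=B^{I\setminus J}\ovt\tilde B^J,\qquad\tilde M=\tilde A\rtimes\Gamma.\]
Let $\alpha_t\in\mathrm{Aut}(\tilde M)$ act by $\Ad e^{ith}$ at every site of $J$, and trivially on $N=B^{I\setminus J}\rtimes\Gamma$.

The map $\rho_t=E_M\circ\alpha_t|_M$ multiplies $au_g$ by $(\sin\pi t/\pi t)^{2k}$ if $a$ is a pure tensor with trace zero at $k$ sites of $J$ and equal to $1$ at the other sites of $J$. Thus $\rho_t$ is a positive contraction on $L^2(M)$, it has dense range for $|t|<1$, and $\rho_1=E_N$.

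For finite $F\subset J$, put $\cH_F=L^2(B^{I\setminus F})\otimes(L^2\tilde B\ominus L^2B)^{\otimes F}$. These spaces are $A$-$A$-bimodules, and
\[L^2(\tilde M)=\bigoplus_{F,g}\cH_Fu_g,\qquad L^2(M)=\bigoplus_g\cH_\emptyset u_g.\]

\section{Examples of Generalized Bernoulli Crossed Products}\label{sect-examples}

\begin{example}\label{eg-main}
We construct a free, transitive, nonamenable action such that, for every $B\neq\bC$, the factor $M=B^I\rtimes\Gamma$ has a nonamenable tensor factor $P$ with $P\prec_ML\Gamma_F$ for all finite $F$.

Let $G=\mathbb F_2$. Choose finite quotients $\phi_n\colon G\to H_n$ whose kernels decrease to $\{e\}$, and put $N_n=\bZ\wr H_n$. The action $H_n\act\mathbb T^{H_n}$ is essentially free. Hence $LN_n=D_n\ovt Z_n$, where $Z_n$ is diffuse abelian and $D_n\cong\cB(\ell^2H_n)$ contains $u_h$ for all $h\in H_n$.

Let $\Lambda=(\bigoplus_nN_n)\rtimes G$, where $g$ acts on $N_n$ as conjugation by $\phi_n(g)$. Then
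\[L\Lambda=P\ovt Z,\qquad P=\Big(\overline{\bigotimes}_nD_n\Big)\rtimes G,\qquad Z=\overline{\bigotimes}_nZ_n.\]
For $g\neq e$ we have $\tau(u_{\phi_n(g)})=0$ for all large $n$, so $G$ acts outerly on $\overline{\bigotimes}_nD_n$. Thus $P$ is a \twoone factor. It is nonamenable because it contains $LG$.

Define homomorphisms $\psi_n\colon\Lambda\to N_n$ by $\psi_n(ag)=a_n\phi_n(g)$. The groups $\Lambda_m=\bigcap_{n\le m}\ker\psi_n$ decrease to $\{e\}$. Let $P_m$ be generated by the $D_n$ with $n>m$ and by the unitaries $u_{\phi_1(g)}^*\cdots u_{\phi_m(g)}^*u_g$, $g\in G$. Then
\[P=D_1\otimes\dots\otimes D_m\otimes P_m,\qquad P_m\subset L\Lambda_m.\]

Let $C$ be the free group on the set $\bigsqcup_nN_n$. Let $\Lambda$ permute this basis, acting on $N_n$ by left translation through $\psi_n$. Put $\Gamma=C\rtimes\Lambda$ and $I=\Gamma/\Lambda\cong C$, with base point $o$. The action is nonamenable since $C$ acts simply transitively. The fixed set of $c\lambda$ is empty or a coset of the subgroup of $C$ fixed by $\lambda$. It can be cofinite only if $c\lambda=e$, so the action is free.

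The factor $M$ is generated by $P$, $Z$, $B_o$ and the unitaries $u_c$ with $c$ in the basis of $C$. Both $Z$ and $B_o$ commute with $P$. For a basis element $c\in N_m$ we have
\[u_c\in P_m'\cap M=D_1\otimes\dots\otimes D_m\otimes(P'\cap M).\]
Therefore $M=P\ovt(P'\cap M)$, and $P'\cap M\supset Z$ is of type II$_1$. Every finite $F\subset I$ is fixed by some $\Lambda_m$. Then $P_m\subset L\Gamma_F$, and so $P\prec_ML\Gamma_F$.

This $M$ is not full, since the algebras $Z_n$ give nontrivial central sequences.
\end{example}

\begin{example}\label{eg-sl3}
Let $\Gamma=SL_3(\bZ[1/p])$ act on $I=\Gamma/SL_3(\bZ)$. This action is faithful, and its point stabilizers have finite orbits \cite[Example 3.4]{Pa}. Since $\Gamma$ is icc with property (T), it is not inner amenable and the action is nonamenable. The finitely supported elements form a locally finite normal subgroup. It is trivial because $\Gamma$ is virtually torsion-free and icc, so the action is free. Finally, $SL_3(\bZ)$ is properly proximal \cite{BIP21}.
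\end{example}

\section{The Case of a Rigid Tensor Factor}\label{sect-rigid}

For $J=I$, the next theorem with $\prec_M$ in place of $\sqsubset$ is essentially \cite[Theorem 4.1]{Pa}, whose proof builds on \cite{IPV13}. We need the stronger conclusion and give a different proof. The composition of intertwiners in Step 2 is adapted from \cite{Po06}.

\begin{thm}\label{thm-rigid}
Let $M=P\ovt Q$ and let $J\subset I$ be invariant. Suppose that
\[\lim_{t\to0}\ \sup_{x\in\cU(P)}\|\alpha_t(x)-E_M(\alpha_t(x))\|_2=0.\]
Then $P\sqsubset B^{I\setminus J}\rtimes\Gamma_F$ for every finite $F\subset J$.
\end{thm}

\begin{proof}
Let $\cK_t$ be $L^2(\tilde M)$ with the $M$-$M$-bimodule structure $x\cdot\xi\cdot y=\alpha_t(x)\xi y$. Put
\[\cI_t=\{a\in\tilde M:\alpha_t(x)a=ax\text{ for all }x\in P\},\qquad\cK_t^0=\overline{\mathrm{span}}\,\cI_tP.\]
Since $\alpha_t(Q)\cI_tQ\subset\cI_t$, the space $\cK_t^0$ is a $P$-trivial subbimodule of $\cK_t$.

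\emph{Step 1: $1\in\cK_t^0$ for small $|t|$.} If $|t|<1$ is small enough, then for all $x\in\cU(P)$,
\[\tau(\alpha_t(x)x^*)=\inp{\rho_t(x)}x\ge\|\rho_t(x)\|_2^2\ge\tfrac12.\]
The element $a$ of minimal $2$-norm in $\overline{\mathrm{conv}}\{\alpha_t(x)x^*:x\in\cU(P)\}$ lies in $\cI_t$ and has $\tau(a)\ge\frac12$. So if $e_t$ is the projection onto $\cK_t^0$, the vector $\zeta=e_t(1)$ is nonzero.

Since $e_t$ is bimodular, $\zeta$ commutes with every $u_g$. Every nonempty finite $F\subset J$ has an infinite orbit, so $\zeta\in L^2(M)$. For $x,y\in M$, self-adjointness of $e_t$ gives $\inp{\alpha_t(x)\zeta}y=\inp{\alpha_t(x)}{\zeta y}$. This means that $\rho_t(x)\zeta=\zeta^*\rho_t(x)$. Taking $x=1$ gives $\zeta=\zeta^*$. As $\rho_t$ has dense range and $M$ is a factor, $\zeta$ is a scalar. Hence $1\in\cK_t^0$.

\emph{Step 2: $P\sqsubset N$.} We have $\alpha_t(\cI_sP)\,\cI_tP\subset\cI_{s+t}P$. If $1\in\cK_s^0$, then approximating $1$ in the first factor gives $\cK_t^0\subset\cK_{s+t}^0$. By Step 1 and induction, $1\in\cK_1^0$. The subbimodule of $\cK_1$ generated by $1$ is $\cH_{\rho_1}=L^2\inp MN$, which is therefore $P$-trivial.

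\emph{Step 3.} Put $N_F=B^{I\setminus J}\rtimes\Gamma_F$. For $i\in J$, choose $b\in B_i$ with $\tau(b)=0$ and $\|b\|_2=1$. Then $\tau(b^*\sigma_g(b))$ equals $1$ if $gi=i$ and $0$ otherwise. Hence $E_{N_{\{i\}}}(x)=E_N(b^*E_N(x)b)$ for $x\in M$. Also $E_{N_F}=\prod_{i\in F}E_{N_{\{i\}}}$ for $F\ne\emptyset$. The maps with $P$-trivial bimodule form a semigroup, so $P\sqsubset N_F$.
\end{proof}

\section{Commuting Groups, Spectral Gap, and the Partition of $I$}\label{sect-partition}

We begin with a general lemma. For an irreducible representation on $H$ and $\cL=\cB(H)$, it can also be deduced from Takesaki's theorem that the spatial C$^*$-norm is minimal.

\begin{lem}\label{lem-commuting}
Let $(\cL,\Tr)$ be a semifinite von Neumann algebra, and let $G_1,G_2\subset\cU(\cL)$ be commuting subgroups. Suppose no state on $\cL$ is invariant under conjugation by $G=G_1G_2$. Then there are finite sets $S_k\subset G_k$, a number $\ee>0$, and a projection $z\in G'\cap\cL$ such that $z\cL z$ has an $(S_1,\ee)$-gap and $z^\perp\cL z^\perp$ has an $(S_2,\ee)$-gap.
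\end{lem}

\begin{proof}
The conjugation representation of $G$ on $L^2(\cL)$ has no almost invariant vectors, as they would give an invariant state. Choose finite symmetric sets $S_k\subset G_k$ whose union witnesses this, and put
\[T_k=\frac12+\frac1{2|S_k|}\sum_{u\in S_k}\Ad u\in\cB(L^2(\cL)).\]
These are commuting positive contractions, and they preserve $L^2(\cL)_+$. Since $T_1T_2\le T_k$, we have $\kappa=\|T_1T_2\|<1$. Fix $c\in(0,1)$ with $c^4>\kappa$. Let $V_k$ be the spectral subspace of $T_k$ for $[c,1]$. It is closed under adjoints.

\emph{Claim: $\xi_1\xi_2=0$ in $L^1(\cL)$ for all $\xi_k\in V_k$.} We may assume that the $\xi_k$ are self-adjoint unit vectors. Fix $n$, and write $\xi_k=T_k^n\eta_k$ with $\eta_k$ self-adjoint and $\|\eta_k\|_2\le c^{-n}$. Put $a_k=T_k^n|\eta_k|$. Then $-a_k\le\xi_k\le a_k$ and $\|a_k\|_2\le c^{-n}$. Moreover,
\[\Tr(a_1a_2)=\inp{(T_1T_2)^n|\eta_1|}{|\eta_2|}\le\kappa^nc^{-2n}.\]
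Write $\xi_k=a_k^{1/2}d_ka_k^{1/2}$ with $d_k\in\cL$ a contraction. By H\"older's inequality,
\[\|\xi_1\xi_2\|_1\le\|a_1^{1/2}\|_4\,\|a_1^{1/2}a_2^{1/2}\|_2\,\|a_2^{1/2}\|_4\le(\kappa c^{-4})^{n/2}.\]
Letting $n\to\infty$ proves the claim.

Left and right multiplication by $G_2$ commute with $T_1$, and so preserve $V_1$. Likewise $G_1$ preserves $V_2$. Hence $V_1gV_2=0$ for all $g\in G$. Let $z$ be the join of the left supports of the vectors $g\xi$, for $g\in G$ and $\xi\in V_2$. Then $z\in G'\cap\cL$, $V_1z=0$ and $z^\perp V_2=0$. So $L^2(z\cL z)\perp V_1$ and $L^2(z^\perp\cL z^\perp)\perp V_2$.

Let $h$ be the density of a normal state on $z\cL z$. The Powers--St{\o}rmer inequality gives
\[1-c\le\inp{(1-T_1)h^{1/2}}{h^{1/2}}\le\frac1{4|S_1|}\sum_{u\in S_1}\|uhu^*-h\|_1.\]
The same argument applies to $z^\perp$ and $S_2$. Take $\ee=1-c$.
\end{proof}

For the rest of the section, $M=P\ovt Q$ is as in Theorem \ref{thm-main}. The next lemma is the only place in its proof where fullness is used.

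\begin{lem}\label{lem-nostate}
No state on $\cL_I$ is invariant under conjugation by $\cU(P)\cU(Q)$.
\end{lem}

\begin{proof}
Say $P$ is full, and let $\varphi$ be such a state. By Day's convexity argument and the Powers--St{\o}rmer inequality, $\varphi|_M$ is a limit of vector states given by a net of asymptotically $P$-central unit vectors $\xi_n\in L^2(M)$. By Connes' theorem \cite[Theorem 2.1]{Co76}, $\cU(P)$ acts on $L^2(P)\ominus\bC$ with spectral gap. Hence $\|\xi_n-E_Q(\xi_n)\|_2\to0$, and $\varphi|_M=\varphi\circ E_Q$. Since $\varphi|_Q$ is tracial, $\varphi|_M=\tau$. By Cauchy--Schwarz and Kaplansky's theorem, $\varphi$ is $M$-central. Its restriction to $\ell^\infty(I)$ is then an invariant mean, a contradiction.
\end{proof}

Apply Lemma \ref{lem-commuting} to get $S_P\subset\cU(P)$, $S_Q\subset\cU(Q)$ and $\ee>0$. Let $p=(p_i)_{i\in I}$ be the largest central projection of $\cL_I$ with an $(S_P,\ee)$-gap. Define $q=(q_i)_{i\in I}$ in the same way from $S_Q$. Since $M'\cap\cL_I=Z(\cL_I)$, we have
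\begin{equation}\label{eq-cover}
p_i\vee q_i=1\qquad\text{for all }i\in I.
\end{equation}
The $p_i,q_i$ are projections in $Z(A)$. Our goal is to show that they are complementary scalars.

\begin{lem}\label{lem-monotone}
For $j\in I$ we have $p_j,q_j\in Z(B)^{I(\Gamma_j)}$. If $i\in I(\Gamma_j)$, then $p_j\ge p_i$ and $q_j\ge q_i$, with equality if $i\in\Gamma j$.
\end{lem}

\begin{proof}
The first assertion holds because $p_j$ and $q_j$ are $\Gamma_j$-fixed. For the second, apply Lemma \ref{lem-compare} with $Y=\Gamma j$ and $K(gj)=g\Gamma_ji$. Since $\cL_Y$ is a central summand of $\cL_I$, maximality of $q$ gives $q_j\ge z_j\ge q_i$. If $i\in\Gamma j$, then $q_i$ and $q_j$ have the same trace, so they are equal. The proof for $p$ is the same.
\end{proof}

We now run Popa's spectral gap argument \cite{Po08} on a subbimodule. Fix an invariant set $J$ and its deformation. For finite $F\subset J$, put $q_F=\bigvee_{i\in F}q_i$, and define
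\[\cV_q=\bigoplus_{F,g}(q_F^\perp\cH_Fq_F^\perp)u_g\subset L^2(\tilde M).\]
Define $\cV_p$ in the same way.

\begin{lem}\label{lem-gap}
As $t\to0$, we have $\dist(\alpha_t(x),\cV_q)\to0$ uniformly for $x\in\cU(P)$, and $\dist(\alpha_t(y),\cV_p)\to0$ uniformly for $y\in\cU(Q)$.
\end{lem}

\begin{proof}
Let $Y$ be the set of finite subsets of $J$. Let $f\in\ell^\infty(Y)$ act on $\cH_Fu_g$ as the scalar $f(F)$. Together with left multiplication by $M$, this gives a normal representation of $\cL_Y$ on $L^2(\tilde M)$ that commutes with $r(M)$. By Lemma \ref{lem-compare}, $\cL_Yz$ has an $(S_Q,\ee)$-gap, where $z=(q_F)_{F\in Y}$.

Fix $x\in\cU(P)$ and put $\xi=z\,\alpha_t(x)$. For $u\in S_Q$, the unitary $\alpha_t(u)$ commutes with $\alpha_t(x)$. Hence $\|u\xi-\xi u\|\le2\|\alpha_t(u)-u\|_2$. The functional $\varphi=\inp{\,\cdot\,\xi}\xi$ on $\cL_Yz$ is also given by the vector $\xi u$. So $\|\varphi\circ\Ad u-\varphi\|\le2\|\xi\|\,\|u\xi-\xi u\|$, and the gap yields
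\[\|\xi\|\le\frac4\ee\sum_{u\in S_Q}\|\alpha_t(u)-u\|_2.\]
Applying this to $x^*$ and taking adjoints gives the same bound for the projection $\eta u_g\mapsto\eta q_Fu_g$, $\eta\in\cH_F$. This projection commutes with $z$, and $\cV_q$ is their common kernel. The second assertion is symmetric.
\end{proof}

\begin{prop}\label{prop-scalar}
For every $j\in I$, we have $p_j\in\{0,1\}$ and $q_j=1-p_j$.
\end{prop}

\begin{proof}
Let $J$ be a single orbit. Let $\beta\in\mathrm{Aut}(\tilde B)$ fix $B$ and send $v$ to $v^*$. Put $\hat B=\tilde B\rtimes_\beta\bZ/2\bZ$, with canonical symmetry $s$, and let $s_j$ be the copy of $s$ at $j$ in $\hat A=B^{I\setminus J}\ovt\hat B^J$. Each $s_j$ commutes with $A$. Define the $\Gamma$-invariant algebra
\[W=\{p_j,\ q_j,\ p_jq_js_j:j\in J\}''\subset\hat A,\]
and put $\tilde M_0=(W'\cap\tilde A)\rtimes\Gamma\subset\tilde M$.

\emph{Step 1: $\cV_p,\cV_q\subset L^2(\tilde M_0)$.} By symmetry, it suffices to show that each $\xi\in q_F^\perp\cH_Fq_F^\perp$ commutes with $W$. Fix $j\in J$.

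Suppose $F\cap I(\Gamma_j)=\emptyset$. Then $p_j,q_j\in Z(B^{I\setminus F})$ and $j\notin F$. So $p_j$, $q_j$ and $s_j$ all commute with $\cH_F$.

Suppose instead that $i\in F\cap I(\Gamma_j)$. Then $q_j=q_i\le q_F$ by Lemma \ref{lem-monotone}, so $q_j\xi=\xi q_j=0$. By \eqref{eq-cover}, $p_j\xi=\xi=\xi p_j$. Finally, $p_jq_js_j$ annihilates $\xi$ on both sides.

\emph{Step 2: $\alpha_t(M)$ is uniformly close to $\tilde M_0$.} By Step 1 and Lemma \ref{lem-gap}, there are numbers $\delta_t\to0$ with $\dist(\alpha_t(u),L^2(\tilde M_0))\le\delta_t$ for all $u$ in the group $G=\cU(P)\cU(Q)$. Let $e$ be the Jones projection of $\tilde M_0\subset\tilde M$. For a unitary $w\in\tilde M$,
\[\|wew^*-e\|_{2,\Tr}=\sqrt2\,\dist(w,L^2(\tilde M_0)).\]
The element of minimal norm in the closed convex hull of $\{\alpha_t(u)e\alpha_t(u)^*:u\in G\}$ is within $\sqrt2\delta_t$ of $e$. It commutes with $\alpha_t(G)''=\alpha_t(M)$. Hence $\dist(\alpha_t(u),L^2(\tilde M_0))\le2\delta_t$ for all $u\in\cU(M)$.

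\emph{Step 3: $\alpha_t(A)$ commutes with $W$ for small $|t|$.} The expectation onto $\tilde M_0$ maps $\tilde A$ into $W'$. So for small $|t|$, Step 2 shows that the numbers
\[c(a,w)=\tau(\alpha_t(a)w\alpha_t(a)^*w^*),\qquad a\in\cU(A),\ w\in\cU(W),\]
all have real part at least $\frac12$. Choose $g_n\in\Gamma$ such that, for each finite $F\subset I$, eventually $g_nF\cap F=\emptyset$. Approximating by finitely supported tensors gives
\[c\big(a\sigma_{g_n}(a'),\,w\sigma_{g_n}(w')\big)\to c(a,w)\,c(a',w').\]
Thus the closure of the set of values of $c$ is a multiplicative semigroup in $\{\lambda:|\lambda|\le1,\ \mathrm{Re}\,\lambda\ge\frac12\}$. The only such semigroup is $\{1\}$.

\emph{Step 4.} Let $j\in J$. For $b\in B_j$, the map $t\mapsto\alpha_t(b)$ is analytic in norm. So $W$ commutes with $\alpha_1(B_j)$, which is the copy of $vBv^*$ at $j$. The algebras $B$ and $vBv^*$ are free and nontrivial, so only the scalars in $B$ commute with $vBv^*$. Applying slice maps, we get $p_j,q_j\in B^{I\setminus\{j\}}$.

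For nonzero $b\in B$ of trace zero, $s(vbv^*)s=v^*bv\neq vbv^*$. Since $p_jq_js_j$ commutes with $\alpha_1(B_j)$ and $p_jq_j\in B^{I\setminus\{j\}}$, it follows that $p_jq_j=0$.

The orbit $J$ was arbitrary. So for all $j\in I$ we have $q_j=1-p_j$ and $p_j\in B^{I\setminus\{j\}}$. If $i\in I(\Gamma_j)$, the two inequalities of Lemma \ref{lem-monotone} now give $p_j=p_i\in B^{I\setminus\{i\}}$. If $i\notin I(\Gamma_j)$, then $p_j\in B^{I\setminus\{i\}}$ by the first assertion of that lemma. Hence $p_j\in\bigcap_iB^{I\setminus\{i\}}=\bC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $I_P=\{i:p_i=1\}$ and $I_Q=\{i:q_i=1\}$. By Proposition \ref{prop-scalar}, these invariant sets partition $I$.

(a) For $J=I_Q$ we have $\cV_q=L^2(M)$. Lemma \ref{lem-gap} and Theorem \ref{thm-rigid} give $P\sqsubset B^{I_P}\rtimes\Gamma_{F'}$. The assertion for $Q$ is symmetric.

(b) Put $D_1=A\rtimes\Gamma_{F'}$ and $D_2=A\rtimes\Gamma_F$. We first check that $I(\Gamma_{F'})\subset I_Q$. If $i\in I_P$ had a finite $\Gamma_{F'}$-orbit, then Lemma \ref{lem-compare}, with $K(g\Gamma_{F'})=g\Gamma_{F'}i$, would give an $(S_P,\ee)$-gap on $\cL_{\Gamma/\Gamma_{F'}}=\inp M{D_1}$. But $P\prec_MD_1$ by (a), so this algebra has a normal $P$-central state. By proper outerness, $D_1'\cap M$ consists of $\Gamma_{F'}$-fixed elements of $Z(A)$. Hence $D_1'\cap M\subset B^{I_Q}$, and likewise $D_2'\cap M\subset B^{I_P}$.

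Next we claim that, on $L^2(M)$,
\begin{equation}\label{eq-commutant}
(\ell(D_1)\vee r(D_2))'=\ell(D_1'\cap M)\vee r(D_2'\cap M).
\end{equation}
It suffices to prove this after tensoring $M,D_1,D_2$ with $\bB\ovt\bB$, so that $M$ becomes $P^\infty\ovt Q^\infty$. Its validity is unchanged if $D_1$ and $D_2$ are conjugated by two unrelated unitaries. By (a), Lemma \ref{lem-stable}(a) and the splitting theorem, we may therefore replace them by $P^\infty\ovt Q_1$ and $P_2\ovt Q^\infty$. Then both sides equal $r(P_2'\cap P^\infty)\ovt\ell(Q_1'\cap Q^\infty)$.

Let $e$ be the projection onto the closed span of the $Au_g$ with $g\in\Gamma_{F'}\Gamma_F$. By \eqref{eq-commutant}, $e\in\ell(B^{I_Q})\vee r(B^{I_P})$. All the vectors $u_g$ induce the same state on this algebra, because $\inp{au_gb}{u_g}=\tau(a)\tau(b)$ for $a\in B^{I_Q}$ and $b\in B^{I_P}$. So $\inp{eu_g}{u_g}=\inp{e1}1=1$ for every $g$. That is, $\Gamma=\Gamma_{F'}\Gamma_F$.
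\end{proof}

\section{Applications}\label{sect-app}

Suppose that $M$ is full and the action is indecomposable. If $M=P\ovt Q$ with both factors of type II$_1$, then both are full, and one of $I_P,I_Q$ is empty by Theorem \ref{thm-main}(b). After possibly exchanging $P$ and $Q$, Theorem \ref{thm-main}(a) gives
\begin{equation}\label{eq-all}
P\sqsubset L\Gamma_F\qquad\text{for every finite }F\subset I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
If $M$ is not prime, then by \eqref{eq-all} and Lemma \ref{lem-stable}(a), some \twoone tensor factor of $M^\infty$ lies in $(L\Gamma_i)^\infty$. By the splitting theorem, it is a tensor factor of $(L\Gamma)^\infty$.

Conversely, let $(L\Gamma)^\infty=P\ovt\cQ_0$ with $P\subset(L\Gamma_i)^\infty$ of type II$_1$. Put $\cQ=P'\cap M^\infty$. The algebra $B_i$ lies in $\cQ$, and by transitivity it generates $M^\infty$ together with $(L\Gamma)^\infty$. So $M^\infty=P\vee\cQ$. The trace is semifinite on $\cQ_0$, hence on $\cQ$, and therefore $M^\infty=P\ovt\cQ$.

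Take a nonzero projection $f\in\cQ_0$ of finite trace. If $f\cQ f$ were finite dimensional, then $f(L\Gamma)^\infty f\supset Pf$ would have finite index in $fM^\infty f$. This would give $M\prec_ML\Gamma$, which is false since $A$ is diffuse. So $M$ is an amplification of the tensor product of \twoone factors $P\ovt f\cQ f$, and it is not prime.
\end{proof}

For a countable group $\Sigma$, let $\bS(\Sigma)$ be the algebra of all $f\in\ell^\infty(\Sigma)$ such that $f-f(\,\cdot\,g)\in c_0(\Sigma)$ for every $g\in\Sigma$. The group is \emph{properly proximal} if $\bS(\Sigma)$ has no left invariant state \cite{BIP21,DKEP23}. The proof below is modeled on the weak compactness arguments of \cite{OP10,BIP21}. The space $\bS$ in it is a variant of the space $\bS(P)$ of \cite{DKEP23}.

\begin{prop}\label{prop-proximal}
Suppose that $M=P\ovt Q$ satisfies \eqref{eq-all} and that some $\Lambda=\Gamma_{F'}$ has finite orbits on $I$. Then no $\Sigma=\Gamma_F$ is properly proximal.
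\end{prop}

\begin{proof}
By Lemma \ref{lem-stable}(b), we may replace $P$ by $P_0$ and assume that $f(L\Sigma)f=\theta(P)\ovt Q_1$, for a nonzero projection $f\in L\Sigma$ and an embedding $\theta$. Condition \eqref{eq-all} still holds.

Let $\cN$ be the set of positive functionals on $\cB(L^2P)$ that vanish on the compact operators and are normal on $r(P)$. Put
\[\bS=\{T\in\cB(L^2P):\varphi([T,r(b)])=0\text{ for all }\varphi\in\cN,\ b\in P\}.\]

\emph{Step 1: there is a state $\omega\in\cN$ with $\omega\circ\ell=\tau$ and $\omega([T,\ell(a)])=0$ for all $T\in\bS$ and $a\in P$.}

Exhaust $I$ by increasing finite $\Lambda$-invariant sets $F_n\supset F'$. The groups $\Lambda_n=\Gamma_{F_n}$ are normal in $\Lambda$ and decrease to $\{e\}$. Write $\cK_n=L^2\inp M{L\Lambda_n}=L^2(P)\otimes H_n$, with canonical cyclic vector $\xi_n$. Put $\pi_n(T)=T\otimes1$ for $T\in\cB(L^2P)$.

For $g\in\Lambda$, normality of $\Lambda_n$ shows that $x\xi_ny\mapsto xu_g\xi_nu_g^*y$ is an $M$-bimodular unitary on $\cK_n$. It commutes with $\pi_n$, since $\ell(P)$ and $r(P)$ generate $\cB(L^2P)$. Pass to the Hilbert space ultraproduct $\cK$ along a free ultrafilter. Denote the resulting representation, vector and unitaries by $\pi$, $\xi$ and $U_g$.

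Since $E_{L\Lambda_n}\to\tau$ pointwise, $\inp{x\xi y}\xi=\tau(x)\tau(y)$ for $x,y\in M$. So $\cK_0=\overline{\mathrm{span}}\,M\xi M$ is the coarse bimodule, and it has no nonzero $P$-central vector. On the other hand, the essential subspace of $\pi$ restricted to the compact operators is a multiple of $L^2(P)$. It is therefore orthogonal to $\cK_0$. Hence $\inp{\pi(\cdot)\eta}\eta\in\cN$ for every $\eta\in\cK_0$. By polarization, for $T\in\bS$ the compression of $\pi(T)$ to $\cK_0$ commutes with the right action of $P$. It also commutes with the right action of $Q$, and so with that of $M$.

Define a unital completely positive map $\Theta\colon\cB(L^2P)\to\cB(L^2M)$ by
\[\inp{\Theta(T)x}y=\inp{\pi(T)x\xi}{y\xi},\qquad x,y\in M.\]
It is $\ell(P)$-bimodular, it vanishes on compact operators, and $\Theta(r(b))=\tau(b)1$. For $T\in\bS$ and $g\in\Lambda$, the identity $xu_g\xi=U_g(x\xi u_g)$ gives
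\[\inp{\Theta(T)xu_g}{yu_g}=\inp{\pi(T)x\xi u_g}{y\xi u_g}=\inp{\Theta(T)x}y.\]
Thus $\Theta(\bS)\subset\inp M{L\Lambda}$. As $P\sqsubset L\Lambda$, this algebra has a $P$-central state. Extend it to a state $\psi$ on $\cB(L^2M)$ and take $\omega=\psi\circ\Theta$.

\emph{Step 2: an invariant state on $\bS(\Sigma)$.} Let $V\colon L^2(P)\to\ell^2\Sigma$ be the $P$-bimodular isometry $Vx=\tau(f)^{-1/2}\theta(x)$. Let $\mathcal A$ be the C$^*$-algebra of all $X\in\cB(\ell^2\Sigma)$ such that $[X,r(u_g)]$ is compact for every $g\in\Sigma$. It contains $\bS(\Sigma)$ and $L\Sigma$, the latter acting on the left.

For $\varphi\in\cN$, the functional $\varphi(V^*\cdot V)$ vanishes on compact operators. It is normal on $r(L\Sigma)$, because $V^*r(a)V=r(\theta^{-1}E_{\theta(P)}(faf))$. By Kaplansky's theorem and Cauchy--Schwarz,
\begin{equation}\label{eq-right}
\varphi(V^*[X,r(a)]V)=0\qquad\text{for all }X\in\mathcal A,\ a\in L\Sigma.
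\end{equation}
Taking $a\in\theta(P)$ shows that $V^*\mathcal AV\subset\bS$.

Put $\Omega=\omega(V^*\cdot V)$. This state is normal on $L\Sigma$, and it restricts to the normalized trace on $f(L\Sigma)f$. By Step 1, it is $\theta(P)$-central on $\mathcal A$. For $y\in Q_1$ we have $\ell(y)V=r(y)V$ and $V^*\ell(y)=V^*r(y)$. So $\Omega$ is also $Q_1$-central on $\mathcal A$, by \eqref{eq-right}. By normality, it is $f(L\Sigma)f$-central on $\mathcal A$.

Choose partial isometries $w_1,\dots,w_m\in L\Sigma$ such that $w_k^*w_k\le f$ and $\sum_kw_kw_k^*$ is a nonzero central projection. Then $X\mapsto\sum_k\Omega(w_k^*Xw_k)$ is a nonzero positive $L\Sigma$-central functional on $\mathcal A$. After normalization, its restriction to $\bS(\Sigma)$ is a left invariant state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prime}]
Suppose $M$ is not prime, and take $P$ satisfying \eqref{eq-all}.

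(a) By Lemma \ref{lem-stable}(a), $P$ is isomorphic to a tensor factor of $(L\Gamma_F)^\infty$. So $P$ is amenable, contradicting its fullness.

(b) By Lemma \ref{lem-stable}(c), some \twoone tensor factor of $L\Gamma_F$ is a tensor factor of $M$. By hypothesis it is stably unitarily conjugate to $L\Sigma$, for a nontrivial icc subgroup $\Sigma$. Hence $M=L\Sigma\ovt Q_1$ with $Q_1=(L\Sigma)'\cap M$.

Let $C<\Gamma$ consist of the elements with finite $\Sigma$-conjugacy class. Then $Q_1\subset A\rtimes C$ and $\Sigma\cap C=\{e\}$. In the decomposition $L^2(M)=\bigoplus_{g\in\Sigma}u_gL^2(Q_1)$, every summand with $g\ne e$ is therefore orthogonal to $A$. So $A\subset Q_1$, and $\Sigma$ acts trivially on $I$. This contradicts faithfulness.

(c) This contradicts Proposition \ref{prop-proximal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (a) follows from Example \ref{eg-sl3} and Theorem \ref{thm-prime}(c).

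For (b), a splitting of the action as described gives $M=(B^{I_1}\rtimes\Sigma_1)\ovt(B^{I_2}\rtimes\Sigma_2)$. Conversely, suppose $M$ is not prime. It is full, so by Theorem \ref{thm-prime}(a) the action is decomposable, say along $I=I_1\sqcup I_2$. Put $F_k=F\cap I_k$, so that $\Gamma_{F_1}\cap\Gamma_{F_2}=\{e\}$. For every finite $F_2'$ with $F_2\subset F_2'\subset I_2$ we have $\Gamma=\Gamma_{F_1}\Gamma_{F_2'}$, which forces $\Gamma_{F_2'}=\Gamma_{F_2}$. Thus $\Sigma_1=\Gamma_{F_2}$ is the kernel of the action on $I_2$. Likewise $\Sigma_2=\Gamma_{F_1}$ is the kernel of the action on $I_1$. These normal subgroups intersect trivially and generate $\Gamma$, so $\Gamma=\Sigma_1\times\Sigma_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BIP21} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
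\bibitem{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).
\bibitem{DKEP23} C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. 172 (2023).
\bibitem{Ge98} L. Ge, \emph{Applications of free entropy to finite von Neumann algebras, II}, Ann. of Math. 147 (1998).
\bibitem{GK96} L. Ge and R. Kadison, \emph{On tensor products of von Neumann algebras}, Invent. Math. 123 (1996).
\bibitem{Io07} A. Ioana, \emph{Rigidity results for wreath product II$_1$ factors}, J. Funct. Anal. 252 (2007).
\bibitem{IPV13} A. Ioana, S. Popa and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013).
\bibitem{IM22} Y. Isono and A. Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{KP25} D. Kerr and S. Petrakos, \emph{McDuff factors from amenable actions and dynamical alternating groups}, Groups Geom. Dyn. 19 (2025).
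\bibitem{Oz04} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. 192 (2004).
\bibitem{OP04} N. Ozawa and S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004).
\bibitem{OP10} N. Ozawa and S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).
\bibitem{Pa} G. Patchell, \emph{Primeness of generalized wreath product II$_1$ factors}, arXiv:2305.07841.
\bibitem{Po83} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory 9 (1983).
\bibitem{Po06} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006).
\bibitem{Po08} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008).
\bibitem{VV15} S. Vaes and P. Verraedt, \emph{Classification of type III Bernoulli crossed products}, Adv. Math. 281 (2015).
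\end{thebibliography}

\end{document}
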